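\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[bookmarks,colorlinks=false]{hyperref}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\abs}[1]{\left| #1 \right|}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\opH}{H}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Lie}{Lie}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Fq}{\F_q}
\newcommand{\Gfq}{G(\Fq)}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
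\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[On optimal complexity bounds]{On optimal complexity bounds for Frobenius kernels and finite groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $G$ be a simple algebraic group in characteristic $p>0$, and let $\sigma$ be a Steinberg endomorphism of $G$ with parameter $q=p^r$. We prove that the complexity of a finite-dimensional rational $G$-module over the finite group $G^\sigma$ is at most $r/(r+1)$ times its complexity over $\ker(\sigma)$. There is no restriction on $p$, and the Suzuki and Ree groups are included, with $r$ a half-integer. Levy, Ngo, and \v{S}ivic had obtained this bound for Chevalley groups in good characteristic. We show that the constant is optimal for all $p$ and $r$ for the split groups of classical type and of types $E_6$ and $E_7$. In types $G_2$, $F_4$, and $E_8$ it can be lowered: for $p>3$ and $r \geq 3$, and in some further cases, the optimal constants are $3r/(3r+5)$, $7r/(7r+15)$, and $9r/(9r+23)$.
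\end{abstract}

\maketitle

\section{Introduction}

\subsection{} \label{subsection:introduction}

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$, and let $\sigma$ be an endomorphism of $G$ of one of the following two kinds.
\begin{enumerate}
\item $\sigma$ is the Frobenius map of an $\Fq$-structure on $G$, split or not, where $q=p^r$.
\item $G$ is simple of type $B_2$ or $F_4$ with $p=2$, or of type $G_2$ with $p=3$, and $\sigma^2$ is the standard $p^{2m+1}$-power Frobenius map. Here we put $r=m+\frac12$ and $q=p^r$.
\end{enumerate}
Write $G^\sigma$ for the finite group of fixed points of $\sigma$, and $G_\sigma$ for its scheme-theoretic kernel. In the first case $G^\sigma=\Gfq$, and $G_\sigma$ is the Frobenius kernel $G_r$. In the second case $G^\sigma$ is a Suzuki or Ree group. The complexity $c_H(M)$ of a module $M$ over a finite group scheme $H$ is the rate of growth of its minimal projective resolution. It is zero exactly when $M$ is projective.

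A question of Parshall \cite[5.3]{Parshall} asks whether projectivity over $G_1$ forces a finite-dimensional rational $G$-module $M$ to be projective over $G(\F_p)$. Lin and Nakano \cite[Theorem 3.4]{LN99} settled it, under assumptions on $p$, by means of the inequality $c_{G(\F_p)}(M)\leq\frac12 c_{G_1}(M)$. Drupieski \cite[Theorem 2.3]{Drupieski} then proved for all $p$ and $r$ that projectivity over $G_r$ implies projectivity over $\Gfq$, repairing an argument in \cite{LN07}. The strongest result known to us is due to Levy, Ngo, and \v{S}ivic \cite[Theorem 5.7]{LNS}. For the Chevalley groups attached to a simple group $G$ in good characteristic, they proved
\begin{equation} \label{eq:main}
c_{G^\sigma}(M)\leq\frac{r}{r+1}\,c_{G_\sigma}(M).
\end{equation}
They also showed that the trivial module gives equality for $SL_n$ when $n\geq4$, $r\geq7$, and $p>3$.

Our first result, Theorem \ref{theorem:inequality}, is that \eqref{eq:main} holds for every pair $(G,\sigma)$ as above, in every characteristic. We then ask for the best constant. For $G$ simple and simply-connected, let $\kappa(G,\sigma)$ be the least number $\kappa$ such that $c_{G^\sigma}(M)\leq\kappa\, c_{G_\sigma}(M)$ for all $M$. Theorems \ref{theorem:sharp} and \ref{theorem:exceptional} give the following values.
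\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|c}
\text{type of } G^\sigma & \text{range} & \kappa(G,\sigma)\\ \hline
A_n,\ B_n,\ C_n,\ D_n,\ E_6,\ E_7,\ {}^2\!A_{2n-1},\ {}^2\!D_n & \text{all $p$, all $r$} & r/(r+1)\\
G_2 & p>3,\ \text{all $r$} & 3r/(3r+5)\\
F_4 & p>2,\ r\geq2 & 7r/(7r+15)\\
E_8 & \text{all $p$},\ r\geq3 & 9r/(9r+23)
\end{array}
\]
In particular, $\kappa$ is determined for every split simple group once $p>3$ and $r\geq3$. The last three rows improve \eqref{eq:main} even in good characteristic. We do not determine $\kappa$ for pairs outside the table; see Section \ref{subsection:remaining}.

The proof of \eqref{eq:main} has two steps. We first contract an elementary abelian subgroup of $G^\sigma$ to an infinitesimal group scheme by means of a torus. This is a geometric counterpart of the filtration argument in \cite{LN99} and the weight argument in \cite{Drupieski}. We then count dimensions along Bruhat cells, in the manner of Steinberg \cite{Steinberg}. Neither step uses exponential maps or nilpotent orbits in characteristic $p$. Modules attaining the bounds are constructed in Section \ref{section:sharp}, and the three exceptional types are treated in Section \ref{section:exceptional}.

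\subsection{Notation}

All modules are rational and finite-dimensional. Fix a $\sigma$-stable maximal torus $T$ inside a $\sigma$-stable Borel subgroup $B$, with unipotent radical $U$. Let $\Phi$ be the root system and $W$ the Weyl group. We take the roots of $U$ to be the positive roots $\Phi^+$. Put $\nu=\abs{\Phi^+}$, let $\rho$ be half the sum of the positive roots, and write $\hgt$ for the height of a root or coroot. For $w\in W$, with representative $\dot w \in G$, set
\[
I(w)=\Phi^+\cap w\Phi^+,\qquad n(w)=\abs{I(w)}=\nu-\ell(w).
\]
Simple roots are numbered as in Bourbaki. Our reference for algebraic groups is \cite{Jantzen}.

\section{The complexity inequality} \label{section:inequality}

\subsection{One-parameter subgroups}

Put $h=\lceil r\rceil$, so that $G_\sigma\subseteq G_h$. For an affine algebraic group scheme $H$, let $\cV(H)$ be the affine variety of homomorphisms $\G_{a(h)}\to H$, where $\G_{a(h)}$ is the $h$-th Frobenius kernel of $\G_a$. Denote the trivial homomorphism by $0$. A closed subgroup scheme of $H$ determines a closed subvariety of $\cV(H)$.

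The divided power of degree $p^{h-1}$ generates a subalgebra $k[u]/(u^p)$ of $\Dist(\G_{a(h)})$. Given a nonzero $H$-module $M$, let $\cV(H)_M$ be the set of $\phi\in\cV(H)$ such that $\phi^*M$ is not free over this subalgebra. We use the following results of Suslin, Friedlander, and Bendel \cite{SFB1}, \cite[\S\S6--7]{SFB2}. The set $\cV(H)_M$ is closed and conical, it contains $\cV(H)_{M\otimes M'}$ for every nonzero module $M'$, and
\[
c_H(M)=\dim\cV(H)_M\quad\text{if $H$ is infinitesimal of height at most $h$.}
\]

\begin{lemma} \label{lemma:unipotent}
If $H$ is a smooth connected unipotent group, then $\dim\cV(H)\leq h\dim H$.
\end{lemma}

\begin{proof}
Choose a central subgroup $Z\cong\G_a$ of $H$. Two points in the same fibre of $\cV(H)\to\cV(H/Z)$ differ by an element of $\cV(Z)\cong\A^h$. Now use induction on $\dim H$.
\end{proof}

\subsection{Degeneration of finite subgroups}

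If $H$ is a finite unipotent group scheme, then $c_H(M)$ is the rate of growth of $\dim\opH^i(H,M)$.

\begin{lemma} \label{lemma:semicontinuity}
Let $C$ be a variety, and let $\cH\subseteq U\times C$ be a closed subgroup scheme that is finite and flat over $C$. Suppose that the fibres $\cH_t$ over a dense open subset of $C$ are $B$-conjugate to a fixed subgroup scheme $H$. Then $c_H(M)\leq c_{\cH_t}(M)$ for every $B$-module $M$ and every $t\in C$.
\end{lemma}

\begin{proof}
The Hochschild complexes of the $\cH_t$ with coefficients in $M$ are the fibres of a complex of vector bundles on $C$. Hence $\dim\opH^i(\cH_t,M)$ is upper semicontinuous in $t$. Since $M$ is a $B$-module, this function equals $\dim\opH^i(H,M)$ on a dense set.
\end{proof}

\begin{proposition} \label{proposition:degeneration}
For each $G$-module $M$ there is a commutative subgroup scheme $A$ of $U_\sigma=U\cap G_\sigma$, normalized by $B$, such that $c_{G^\sigma}(M)\leq c_A(M)$.
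\end{proposition}

\begin{proof}
By the Alperin--Evens theorem \cite{AE}, $c_{G^\sigma}(M)=c_E(M)$ for some elementary abelian $p$-subgroup $E$. We may assume that $E$ lies in the Sylow $p$-subgroup $U^\sigma$.

Choose $s \geq 1$ such that $\sigma^s$ acts on $T$ by $t\mapsto t^{q^s}$, and choose a cocharacter $\eta$ of $T$ that is positive on $\Phi^+$. Since $\sigma$ stabilizes $B$, both
\[
\lambda=\sum_{i=0}^{s-1}\sigma^i\circ\eta\qquad\text{and}\qquad\mu=\sigma\circ\lambda-\lambda=(q^s-1)\eta
\]
are positive on $\Phi^+$. So conjugation by $\lambda(t)$, and likewise by $\mu(t)$, extends to a morphism $U\times\A^1\to U$ that is trivial at $t=0$.

Let $\cE\subseteq U\times\A^1$ be the reduced union of the sections $t\mapsto\lambda(t)u\lambda(t)^{-1}$ for $u\in E$. Its coordinate ring embeds in $k[t]^{\abs{E}}$, so $\cE$ is finite and flat over $\A^1$. It is a commutative subgroup scheme over $\A^1-\set{0}$, and hence by flatness over $\A^1$. The equation
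\[
\sigma(v)=\mu(t)v\mu(t)^{-1}
\]
holds at all points $(v,t)$ of $\cE$ with $t\neq0$, and therefore holds on the scheme $\cE$. Setting $t=0$ gives $\cE_0\subseteq U_\sigma$. By Lemma \ref{lemma:semicontinuity}, $c_E(M)\leq c_{\cE_0}(M)$.

Commutative subgroup schemes of $U_\sigma$ of order $\abs{E}$ correspond to commutative Hopf subalgebras of $\Dist(U_\sigma)$ of dimension $\abs{E}$. These form a closed $B$-stable subset of a Grassmannian. By the Borel fixed point theorem, the closure of the $B$-orbit of $\cE_0$ contains a $B$-fixed point $A$. Applying Lemma \ref{lemma:semicontinuity} to the tautological family over this closure gives $c_{\cE_0}(M)\leq c_A(M)$.
\end{proof}

Suppose now that $c_{G^\sigma}(M)>0$. Choose $A$ as in the proposition, let $X$ be an irreducible component of $\cV(A)_M$ of maximal dimension, and put
\[
d=\dim G\cdot X-\dim X.
\]
Then $X$ is $B$-stable because $B$ is connected, and $G\cdot X\subseteq\cV(G_\sigma)_M$ because $G_\sigma$ is normal in $G$. Thus
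\begin{equation} \label{eq:setup}
c_{G^\sigma}(M)\leq\dim X\qquad\text{and}\qquad\dim X+d\leq c_{G_\sigma}(M).
\end{equation}
In particular, for any real number $b>0$,
\begin{equation} \label{eq:reduction}
\dim X\leq bd\quad\Longrightarrow\quad c_{G^\sigma}(M)\leq\frac{b}{b+1}\,c_{G_\sigma}(M).
\end{equation}
We keep this notation for the rest of Section \ref{section:inequality} and in Section \ref{subsection:optimal}.

\subsection{A dimension count}

\begin{lemma} \label{lemma:count}
One has $d\leq\nu$, and for each $\phi\in X$ the set $\set{gB \in G/B:\phi\in gX}$ has dimension at least $\nu-d$. Moreover, there exists $w\in W$ such that $B\cdot(X\cap\dot wX)$ is dense in $X$ and
\begin{equation} \label{eq:count}
n(w)\leq d,\qquad\dim X\leq d-n(w)+\dim(X\cap\dot wX).
\end{equation}
\end{lemma}

\begin{proof}
The variety $G\times^BX$ is irreducible of dimension $\nu+\dim X$, and it maps onto $G\cdot X$. The sets in the statement are fibres of this map, which proves the first sentence.

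For $w\in W$, let $Z_w$ be the variety of pairs $(\phi,gB)\in X\times B\dot wB/B$ with $\phi\in gX$. Since $W$ is finite, there is a $w$ for which the fibres of $Z_w\to X$ have dimension at least $\nu-d$ over a dense subset of $X$. Then $\ell(w)\geq\nu-d$ and $\dim Z_w\geq\dim X+\nu-d$. The other projection of $Z_w$ is $B$-equivariant, with fibre $X\cap\dot wX$ over $\dot wB$. Hence $\dim Z_w=\ell(w)+\dim(X\cap\dot wX)$, and the image of $Z_w$ in $X$ is $B\cdot(X\cap\dot wX)$.
\end{proof}

We will bound $n(w)$ from below by means of the identity
\begin{equation} \label{eq:rho}
\sum_{\beta\in I(w)}\beta=\rho+w\rho.
\end{equation}
If $\Phi$ is irreducible and $\gamma\in I(w)$ is long, then $\langle\beta,\gamma^\vee\rangle\leq1$ for every root $\beta\neq\gamma$. Pairing \eqref{eq:rho} with $\gamma^\vee$ therefore gives
\begin{equation} \label{eq:height}
n(w)\geq\hgt\gamma^\vee+\hgt(w^{-1}\gamma)^\vee-1.
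\end{equation}
Passing to the dual root system gives $n(w)\geq\hgt\gamma+\hgt w^{-1}\gamma-1$ when $\gamma$ is short.

\begin{lemma} \label{lemma:Ree}
Suppose $G^\sigma$ is a Suzuki or Ree group. Then $d\geq2$, $4$, or $10$, according as $G$ has type $B_2$, $G_2$, or $F_4$.
\end{lemma}

\begin{proof}
Put $\fa=\Lie(A)$, and let $\Psi$ be its set of weights. For $0 \neq x\in\fa$, put $Y_x=\set{gB:x\in\Ad(g)\fa}$. Choose $0\neq\phi\in X$, and a nonzero $x$ in the Lie algebra of the image of $\phi$. Then $\dim Y_x\geq\nu-d$ by Lemma \ref{lemma:count}. The lines in $\fa$ with this property form a closed $B$-stable subset of $\mathbb{P}(\fa)$, so one of them is fixed by $B$. That line is spanned by a root vector $x_\gamma$ with $\gamma$ dominant. The variety $Y_{x_\gamma}$ is the union of the cells $B\dot wB/B$ with $w^{-1}\gamma\in\Psi$. Hence $d\geq n(w)$ for some $w$ with $w^{-1}\gamma\in\Psi$.

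Define the level of a positive root $\beta$ to be $\hgt\beta^\vee$ if $\beta$ is long, and $\hgt\beta$ if $\beta$ is short. Both dominant roots have level $2$, $3$, or $8$ in the three types. By \eqref{eq:height} and its dual, it suffices to show that all roots in $\Psi$ have level at least $1$, $2$, or $3$, respectively. There is nothing to prove in type $B_2$.

We use two facts about $\Psi$. First, $\fa$ is $B$-stable. So if $\beta\in\Psi$ is the bottom of its $\alpha$-string for a simple root $\alpha$, then $s_\alpha\beta\in\Psi$, the relevant Chevalley coefficient being $\pm1$. Second, $\fa$ is abelian. So $\Psi$ does not contain two roots that generate a subsystem of type $A_2$ and whose sum is a root. Indeed, the structure constant for such a pair is $\pm1$, or possibly $\pm2$ in type $G_2$, where $p=3$.

In type $G_2$, if $\alpha_1\in\Psi$ then $\alpha_1+\alpha_2\in\Psi$, and if $\alpha_2\in\Psi$ then $3\alpha_1+\alpha_2\in\Psi$. Either conclusion contradicts the second fact.

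In type $F_4$, write roots by their coefficients. The short roots of level at most $2$ are $0010$, $0001$, $0110$, and $0011$. By the first fact, any one of them forces $0111$ into $\Psi$, and then also $1111$ and $1121$. This is impossible, since $0111+1121=1232$ is a short root. Both facts are preserved on passing to coroots, so the long roots are handled in the same way.
\end{proof}

\subsection{Proof of the inequality}

\begin{theorem} \label{theorem:inequality}
Let $G$, $\sigma$, and $r$ be as in Section \ref{subsection:introduction}, with $p$ arbitrary. Then every finite-dimensional rational $G$-module $M$ satisfies
\[
c_{G^\sigma}(M)\leq\frac{r}{r+1}\,c_{G_\sigma}(M).
\]
\end{theorem}

\begin{proof}
We may assume $c=c_{G^\sigma}(M)>0$. Suppose first that $r$ is an integer, so that $h=r$. Take $w$ as in Lemma \ref{lemma:count}. Then $X\cap\dot wX\subseteq\cV(U\cap\dot wU\dot w^{-1})$, and this unipotent group is smooth and connected of dimension $n(w)$. By Lemma \ref{lemma:unipotent} and \eqref{eq:count},
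\[
\dim X\leq d+(r-1)n(w)\leq rd.
\]
Now apply \eqref{eq:reduction}.

Suppose next that $G^\sigma$ is a Suzuki or Ree group. Its $p$-rank is $2r$, $4r$, or $10r$ in types $B_2$, $G_2$, or $F_4$, respectively \cite[Table 3.3.1]{GLS}. The $p$-rank bounds $c$ from above, so Lemma \ref{lemma:Ree} gives $c\leq rd$. Then \eqref{eq:setup} gives $c_{G_\sigma}(M)\geq c+d\geq c+c/r$.
\end{proof}

\section{Modules attaining the bound} \label{section:sharp}

From now on $G$ is simple and simply-connected, and $r$ is an integer.

\subsection{A construction}

We need the following consequence of a theorem of Nakano, Parshall, and Vella \cite[Theorem 5.4.1]{NPV}; see also \cite[\S3.3]{JN}. If $N$ is a $B$-module with $R^i\ind_B^GN=0$ for all $i>0$, and if $M=\ind_B^GN$ is nonzero, then
\begin{equation} \label{eq:NPV}
\cV(G)_M\subseteq G\cdot\cV(B)_N.
\end{equation}
The difficulty is to bound the complexity of an induced module over a finite group from below. For this we use the Koszul resolution of a point in a Grassmannian, familiar from the work of Kapranov \cite{Kapranov}.

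\begin{proposition} \label{proposition:construction}
Let $P\supseteq B$ be a proper parabolic subgroup, let $A$ be a smooth connected normal unipotent subgroup of $P$, and let $E\subseteq A$ be an elementary abelian $p$-group of rank $e$. Then there is a $G$-module $M$ with
\[
c_E(M)=e\qquad\text{and}\qquad c_{G_r}(M)\leq r\dim A+\dim G/P.
\]
\end{proposition}

\begin{proof}
For a $P$-module $N$, let $\cL(N)$ be the homogeneous vector bundle on $G/P$ with fibre $N$ at the base point. Choose a $P$-module $Q$ such that $P$ acts through a closed immersion $P/A\to GL(Q)$, the bundle $\cL(Q)$ is globally generated, and $\det\cL(Q)$ is ample. For example, take $Q=(Q_0\oplus k)\otimes\chi^j$, where $Q_0$ is faithful for the group scheme $P/A$, the line bundle $\cL(\chi)$ is ample, and $j$ is large.

Let $V=\opH^0(G/P,\cL(Q))$, and let $R$ be the kernel of the evaluation map $V\to Q$. Let $Y$ be the Grassmannian of quotients of $V$ of dimension $\dim Q$, with universal quotient bundle $\cQ$ and $\cO(1)=\det\cQ$. There is a $G$-equivariant map $f:G/P\to Y$ with $f^*\cQ=\cL(Q)$. The image $y$ of the base point is the zero scheme of the $P$-invariant regular section of $R^*\otimes\cQ$ given by $R\to V\to\cQ$. So the bundles $\cK_i=\Lambda^i(R\otimes\cQ^*)$ form a $P$-equivariant resolution of the structure sheaf of $y$.

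Since $E$ is a $p$-group, $R$ has an $E$-stable filtration with trivial one-dimensional factors. Hence each $\cK_i$ has an $E$-equivariant filtration whose factors have the form
\[
\cD=\Lambda^{i_1}\cQ^*\otimes\cdots\otimes\Lambda^{i_s}\cQ^*.
\]
Only finitely many bundles $\cD$ occur, and each is $G$-equivariant.

Let $N$ be the $r$-th Steinberg module of $GL(Q)$, and let $\cN$ be the bundle on $Y$ associated with $N$ and $\cQ$. Choose $m$ so large that the bundles $\cN\otimes\cD(m)$ and $f^*(\cN\otimes\cD(m))$ have no higher cohomology. Define
\[
M=\bigoplus_{\cD}\opH^0\bigl(G/P,f^*(\cN\otimes\cD(m))\bigr).
\]

Each summand of $M$ is induced from a $P$-module $N\otimes N'$, and the higher derived functors of induction vanish on it. Both statements remain true for induction from $B$, by \cite[II.4.6]{Jantzen}. If $\phi\in\cV(B)$ does not factor through $A$, then its composite with $B\to GL(Q)$ is nontrivial. Since $N$ is projective over $GL(Q)_r$, this gives $\phi\notin\cV(B)_N$. Thus $\cV(B)_{N\otimes N'}\subseteq\cV(A)$, and \eqref{eq:NPV} gives $\cV(G)_M\subseteq G\cdot\cV(A)$. As $\cV(A)$ is $P$-stable, the bound on $c_{G_r}(M)$ follows from Lemma \ref{lemma:unipotent}.

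Next consider the bounded complexes of $kE$-modules
\[
C_\bullet=\opH^0(Y,\cN\otimes\cK_\bullet(m)),\qquad C'_\bullet=\opH^0\bigl(G/P,f^*(\cN\otimes\cK_\bullet(m))\bigr).
\]
Pullback and evaluation at the base point give maps of complexes $C_\bullet\to C'_\bullet\to N$; here we use that $E$ acts trivially on $\det Q$. By the choice of $m$, the composite is a quasi-isomorphism. So $\opH^j(E,N)$ is a direct summand of the $j$-th hypercohomology group of $E$ with coefficients in $C'_\bullet$, and
\[
\dim\opH^j(E,N)\leq\sum_i\dim\opH^{j+i}(E,C'_i).
\]
Again by the choice of $m$, each $C'_i$ has a filtration whose factors are summands of $M$. Therefore $c_E(M)\geq c_E(N)$. Finally, $c_E(N)=e$ because $E$ acts trivially on $N$, and no $kE$-module has larger complexity.
\end{proof}

Suppose that $A$ is also commutative, $\sigma$-stable, and generated by root subgroups. Then $A^\sigma$ is elementary abelian of rank $r\dim A$. If $A \neq 1$, the proposition gives
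\begin{equation} \label{eq:lower}
\kappa(G,\sigma)\geq\frac{r\dim A}{r\dim A+\dim G/P}.
\end{equation}

\subsection{Groups with an abelian unipotent radical}

\begin{theorem} \label{theorem:sharp}
Suppose $G^\sigma$ has type $A_n$, $B_n$, $C_n$, $D_n$, $E_6$, $E_7$, ${}^2\!A_{2n-1}$, or ${}^2\!D_n$. Then $\kappa(G,\sigma)=r/(r+1)$ for all $p$ and $r$.
\end{theorem}

\begin{proof}
In each case there is a simple root that is fixed by the diagram automorphism attached to $\sigma$ and has coefficient $1$ in the highest root. The corresponding maximal parabolic subgroup $P$ is $\sigma$-stable, and its unipotent radical $A$ is commutative of dimension $\dim G/P$. Combine \eqref{eq:lower} with Theorem \ref{theorem:inequality}.
\end{proof}

\section{Types $G_2$, $F_4$, and $E_8$} \label{section:exceptional}

An \emph{abelian ideal} is a subset $\Psi\subseteq\Phi^+$ that is closed upward in the usual order on roots, and in which no two roots have a root as their sum. The maximal ones are known in all types; see \cite{Suter}. We rederive the little that we need. Given $\Psi$ and $w \in W$, put
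\[
S=\Psi\cap w\Psi,\qquad a=\abs{S},\qquad n=n(w).
\]
The next two lemmas concern only root systems.

\subsection{Abelian ideals in type $F_4$}

Use the standard coordinates, in which $\rho=\frac12(11,5,3,1)$. Put
\begin{align*}
\Psi_7&=\set{e_1,\ e_1\pm e_2,\ e_1\pm e_3,\ e_1\pm e_4},\\
\Psi_9&=\Psi_7\cup\set{\tfrac12(1,1,1,\pm1)},\\
\Psi_8&=\set{e_1,\ \tfrac12(1,1,1,\pm1),\ e_1+e_2,\ e_1+e_3,\ e_1\pm e_4,\ e_2+e_3}.
\end{align*}
These are abelian ideals. Every positive root outside $\Psi_8\cup\Psi_9$ lies below $1121$, and $1121+1221=1220+1122$ is a root. It follows that every abelian ideal is contained in $\Psi_8$ or $\Psi_9$.

\begin{lemma} \label{lemma:F4}
Let $\Psi$ be $\Psi_8$ or $\Psi_9$, and suppose $a\geq1$. Then either $n\geq2a+2$, or else $n\geq2a+1$ and $S\subseteq\Psi_7$.
\end{lemma}

\begin{proof}
The three short roots of $\Psi$ have coroots of heights $9,10,11$. The coroots of the long roots have the distinct heights $3,\dots,8$ in $\Psi_9$, and $4,\dots,8$ in $\Psi_8$. Let $\omega=(2,1,1,0)$. If $w$ fixes $\omega$, then $I(w)$ contains the $20$ roots that pair positively with $\omega$, so $n\geq20\geq2a+2$. This happens when $S$ contains all three short roots of $\Psi$, since their sum is $\omega$. Assume from now on that $S$ has at most two short roots.

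Suppose $S$ has at least four long roots and $\Psi=\Psi_8$. The long roots of $\Psi_8$ consist of the mutually orthogonal triple $\set{e_1\pm e_4,e_2+e_3}$ and the pair $\set{e_1+e_2,e_1+e_3}$, whose members are orthogonal to no long root of $\Psi_8$. The triple and the pair each have sum $\omega$. One of them lies in $S$, and its orthogonality relations inside $S$ identify it with the corresponding subset of $w\Psi_8$. So $w$ fixes $\omega$.

Suppose $S$ has at least four long roots and $\Psi=\Psi_9$. Then two of them are orthogonal. Any two orthogonal long roots in $\Psi_9$ have sum $2e_1$, so $we_1=e_1$. Thus $S\supseteq\Psi_7$, and $I(w)$ contains the $15$ roots with positive first coordinate. This settles the case $a=7$. If $a=8$, let $\gamma$ be the remaining root of $S$. Then $\langle\rho+w\rho,\gamma^\vee\rangle\geq18$. In \eqref{eq:rho} the $15$ roots contribute $11$ to this pairing, and any other root contributes at most $2$. Hence $n\geq19$.

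Finally, suppose $S$ has at most three long roots. For a short root $\gamma$ there are seven roots $\beta$ with $\langle\beta,\gamma^\vee\rangle=2$, so \eqref{eq:rho} gives $n\geq\hgt\gamma^\vee+\hgt(w^{-1}\gamma)^\vee-7$. If $S$ has one short root, then $n\geq11$ and $a\leq4$. If it has two, then averaging over them gives $n\geq12$, while $a\leq5$. If it has none, then $a\leq3$, and we average \eqref{eq:height} over $S$. For $\Psi_8$ this gives $n\geq a+6\geq2a+2$. For $\Psi_9$ it gives $n\geq a+4\geq2a+1$, and here $S\subseteq\Psi_7$.
\end{proof}

\subsection{Abelian ideals in type $E_8$}

Take vectors $e_1,\dots,e_9$ with sum zero and $(e_i,e_j)=\delta_{ij}-\frac19$. As simple roots take $e_i-e_{i+1}$ for $1\leq i\leq7$, together with $e_6+e_7+e_8$. With all indices increasing and in $\set{1,\dots,8}$, the positive roots are the $e_i-e_j$ and the roots
\[
(ijk)=e_i+e_j+e_k,\qquad[ij]=-(e_i+e_j+e_9),\qquad\langle i\rangle=e_i-e_9,
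\]
of heights $22-i-j-k$, $8+i+j$, and $30-i$. Call the $(ijk)$ \emph{triples} and the $[ij]$ \emph{edges}. One moves up in the order by lowering an index of a triple or of $\langle i\rangle$, or by raising an index of an edge. Adding the simple root $(678)$ gives the relations
\begin{gather*}
(123)<[45],\quad(124)<[35],\quad(125)<[34],\quad(134)<[25],\\
(234)<[15],\quad(135)<[24],\quad[67]<\langle8\rangle.
\end{gather*}
The sum of a triple and an edge is a root exactly when the triple contains the edge. In that case we say that the triple \emph{excludes} the edge.

Let $\Psi$ be an abelian ideal. It does not contain $(135)$, which lies below the excluded edge $[35]$. So it contains no $e_i-e_j$, because $e_i-e_j\leq e_1-e_8<(167)<(135)$. Also $(125)$ and $(134)$ cannot both lie in $\Psi$. Hence the triples in $\Psi$ form an initial segment of one of the chains
\[
(123)>(124)>(125)>\cdots>(128),\qquad(123)>(124)>(134)>(234).
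\]
At least as many edges are excluded as there are triples in $\Psi$, so $\abs{\Psi}\leq36$. The roots of height at most $13$ in $\Psi$ all lie in one of the sets $\set{[12],[13],[14],[23]}$, $\set{(128),(127),(126)}$, or $\set{(234)}$. Consequently:
\begin{equation} \label{eq:lowroots}
\text{$\Psi$ has at most $0$, $2$, $4$ roots of height $\leq10$, $\leq12$, $\leq13$, respectively.}
\end{equation}

\begin{lemma} \label{lemma:E8}
In type $E_8$, one has $23a\leq9n$ for every abelian ideal $\Psi$ and every $w\in W$.
\end{lemma}

\begin{proof}
\emph{Step 1: the case $a\leq15$.} If $1\leq a\leq8$, then \eqref{eq:height} and \eqref{eq:lowroots} give $n\geq21$, which suffices.

Distinct roots of $S$ have inner product $0$ or $1$, and roots with all mutual inner products equal to $1$ are linearly independent. So any nine roots of $S$ include an orthogonal pair $\gamma,\gamma'$. Exactly $14$ roots have inner product $2$ with $\gamma+\gamma'$, and none has a larger one. Hence \eqref{eq:rho} gives
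\[
n\geq\hgt\gamma+\hgt\gamma'+\hgt w^{-1}\gamma+\hgt w^{-1}\gamma'-14.
\]
For $9\leq a\leq11$ this yields $n\geq30$. For larger $a$ we first discard some roots of $S$; by \eqref{eq:lowroots} at least nine remain.
\begin{itemize}
\item If $a=12$, discard those with $\hgt\gamma\leq12$, to get $n\geq34$.
\item If $a=13$ or $14$, discard those with $\hgt\gamma\leq12$ or $\hgt w^{-1}\gamma\leq12$, to get $n\geq38$.
\item If $a=15$, discard those with $\hgt\gamma\leq13$ or $\hgt w^{-1}\gamma\leq12$, to get $n\geq40$.
\end{itemize}
In each case $23a\leq9n$.

\emph{Step 2: passage to an ideal.} Assume $a\geq16$. Let $\g$ be the complex simple Lie algebra of type $E_8$, with Borel subalgebra $\fb$ and nilradical $\fu$. Let $\fa$ and $\fs=\fa\cap w\fa$ be the spans of the root spaces for $\Psi$ and $S$. The subspace $\fb+w\fb$ has codimension $n$. For $x\in\fs$, the map $\ad x$ sends it into $\fa+w\fa$, which has dimension at most $72-a$. Next, since $[\fa,[\fa,\fb]]=0$, invariance of the Killing form gives $[\fa,[\fa,\g]]\subseteq\fu$. So $[\fs,[\fs,\g]]\subseteq\fu\cap w\fu$. We conclude that
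\begin{equation} \label{eq:twobounds}
n\geq\max_{x\in\fs}\dim[x,\g]-72+a\qquad\text{and}\qquad n\geq\dim[\fs,[\fs,\g]].
\end{equation}
The right-hand sides are lower semicontinuous and conjugation-invariant functions of the subspace $\fs$. By the Borel fixed point theorem, \eqref{eq:twobounds} therefore remains true with $\fs$ replaced by some $\fb$-stable subspace $\fs'\subseteq\fa$ of dimension $a$.

The roots of $\fs'$ form an abelian ideal $S'$. Let $\Gamma$ be the graph on $\set{1,\dots,8}$ formed by the edges in $S'$, and let $t\leq6$ be the number of triples in $S'$. If $[67]\notin\Gamma$, then $t=0$ and every edge of $\Gamma$ contains $8$, so $a\leq15$. Thus $[67]\in\Gamma$, all $\langle i\rangle$ lie in $S'$, and
\[
a=8+\abs{\Gamma}+t.
\]

Disjoint edges are orthogonal roots. The sum of the root vectors for three, respectively four, disjoint edges lies in the nilpotent orbit $3A_1$, respectively $4A_1$. These orbits have dimensions $112$ and $128$ \cite[\S8.4]{CM}. So if $\Gamma$ has four disjoint edges, then $n\geq56+a$ by \eqref{eq:twobounds}, which suffices since $a\leq36$. If $\Gamma$ has three disjoint edges, then $n\geq40+a$, which suffices when $a\leq25$.

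\emph{Step 3: using the second bound.} The weights of $[\fs',[\fs',\g]]$ include $S'$. They also include every root that has inner product $1$ with each of two orthogonal members of $S'$. In particular, they include:
\begin{itemize}
\item the eight roots $\langle i\rangle$;
\item every $[lm]$ such that $l$ or $m$ lies on an edge of $\Gamma$ (if $[lm]\notin\Gamma$ and $m$ is joined to $i$, use $\langle i\rangle$ and that edge);
\item every triple whose complement contains two disjoint edges of $\Gamma$.
\end{itemize}
Let $D_2$ and $D_3$ count the roots of the second and third kinds, so that $n\geq8+D_2+D_3$. Adjoining a smaller vertex to $J$ shows that $D_3\geq\sum_J(\min J-1)$, where $J$ runs over the four-element sets that are unions of two edges of $\Gamma$. Since $\Gamma$ is closed under raising indices, we obtain the following lower bounds.
\[
\begin{array}{c|l|c|c|c}
\text{row}&\Gamma\text{ contains}&D_2&D_3&n\\ \hline
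1&[47],[56]&25&16&49\\
2&[38],[67]&27&9&44\\
3&[38],[47]&27&16&51\\
4&[38],[56]&27&19&54\\
5&[28],[37]&28&20&56\\
6&[16]&28&40&76\\
7&[28],[36],[45]&28&44&80\\
8&[34]&27&36&71
\end{array}
\]
If $t\geq1$, then row 8 improves to $n\geq81$. Indeed, the orthogonal pairs $(123),[3m]$ contribute the ten further roots $e_i-e_m$ with $i\leq2$ and $4 \leq m\leq 8$.

Suppose $\Gamma$ does not have three disjoint edges, so that one of $[38],[47],[56]$ is missing. If $[38]\notin\Gamma$, then $\Gamma$ is a graph on $\set{4,\dots,8}$, and $t\leq1$, with $t=1$ only if $\abs{\Gamma}=10$. Hence $a\leq19$ and $\abs{\Gamma}\geq8$, and row 1 applies. If $[38]\in\Gamma$, then $[45]\notin\Gamma$, so $t=0$. There are three subcases.
\begin{itemize}
\item If $a\leq17$, use row 2.
\item If $a=18$ or $19$, then $\Gamma$ contains $[47]$ or $[56]$, as otherwise $\abs{\Gamma}\leq9$. Use row 3 or row 4.
\item If $a\geq20$, then $[47]\in\Gamma$, as otherwise $\abs{\Gamma}\leq10$. So $[56]\notin\Gamma$, and $\Gamma$ consists of at least $12$ of the $13$ edges meeting $\set{7,8}$. Thus $a\leq21$, and row 5 applies.
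\end{itemize}

It remains to consider the case where $a\geq26$ and one of $[18],[27],[36],[45]$ is missing. If $[45]\notin\Gamma$, then $t=0$ and $\Gamma$ must consist of all $18$ edges meeting $\set{6,7,8}$. So $a=26$, and row 6 applies. Assume then that $[45]\in\Gamma$. Also $[36]\in\Gamma$, since otherwise $\abs{\Gamma}\leq16$ and $t\leq1$. If $[27]\notin\Gamma$, then $\abs{\Gamma}\leq17$. If $[18]\notin\Gamma$, then no edge of $\Gamma$ contains $1$ and $(234)\notin S'$, and each triple $(1jk)\in S'$ excludes $[jk]$; so $\abs{\Gamma}+t\leq21$. Either way $a\leq31$, and it is enough to show that $n\geq80$.

If $[28]\in\Gamma$, this is row 7. If $[28]\notin\Gamma$, then $\abs{\Gamma}\leq15$, so $t\geq3$. Moreover $(134)\notin S'$, because $[25]\notin\Gamma$. Hence $(125)\in S'$ and $[34]\in\Gamma$, and the improved row 8 applies.
\end{proof}

\subsection{The optimal constants} \label{subsection:optimal}

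\begin{theorem} \label{theorem:exceptional}
Let $G^\sigma=\Gfq$, where $q=p^r$. Then
\[
\kappa(G,\sigma)=
\begin{cases}
3r/(3r+5)&\text{in type $G_2$, if $p>3$,}\\
7r/(7r+15)&\text{in type $F_4$, if $p>2$ and $r\geq2$,}\\
9r/(9r+23)&\text{in type $E_8$, if $r\geq3$.}
\end{cases}
\]
\end{theorem}

\begin{proof}
For the lower bound, grade $\Phi$ by the coefficient of $\alpha_1$, $\alpha_4$, or $\alpha_2$, respectively, and let $P$ be the corresponding maximal parabolic subgroup. No root has degree greater than $3$. So the root subgroups of degree at least $2$ generate a commutative normal subgroup of $P$. Its dimension is $3$, $7$, or $36$, while $\dim G/P$ is $5$, $15$, or $92$. Now apply \eqref{eq:lower}.

For the upper bound, let $M$, $A$, $X$, and $d$ be as in \eqref{eq:setup}. By the assumptions on $p$, the structure constants of a Chevalley basis for pairs of roots whose sum is a root are nonzero in $k$. So the weights of $\Lie(A)$ form an abelian ideal. Choose a maximal abelian ideal $\Psi$ containing them, and let $U_\Psi$ be the corresponding normal subgroup of $B$.

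We claim that $A\subseteq U_\Psi$. Suppose that the $j$-th Frobenius kernel $A_j$ lies in $U_\Psi$, for some $j\geq0$. The $j$-th Frobenius map embeds $A_{j+1}/A_j$ in the twist $A_1^{(j)}$. So $A_{j+1}/A_j$ has height at most one, and the weights of its Lie algebra lie in $p^j\Psi$. None of these is a weight of $\Lie(U/U_\Psi)$. The $T$-equivariant homomorphism $A_{j+1}/A_j\to U/U_\Psi$ thus has zero differential, and is therefore trivial. The claim follows by induction.

Take $w$ as in Lemma \ref{lemma:count}, and form $S$, $a$, and $n$ from $\Psi$ and $w$. Then $X\cap\dot wX\subseteq\cV(U_S)$, where $U_S$ is generated by the root subgroups for $S$. Hence $a\geq1$ and
\begin{equation} \label{eq:refined}
n\leq d,\qquad\dim X\leq d-n+ra.
\end{equation}
By \eqref{eq:reduction}, it suffices to bound $\dim X$ by $\frac{3}{5}rd$, $\frac{7}{15}rd$, or $\frac{9}{23}rd$, respectively.

In type $E_8$ we have $9r/23\geq1$, so Lemma \ref{lemma:E8} gives
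\[
\dim X\leq(d-n)+\tfrac{9}{23}rn\leq\tfrac{9}{23}rd.
\]

In type $F_4$, if $n\geq2a+\epsilon$, then \eqref{eq:refined} and $r\geq2$ give $\dim X\leq\frac r2(d-\epsilon)$. For $\epsilon=2$ this is at most $\frac7{15}rd$, because $d\leq\nu=24$. By Lemma \ref{lemma:F4} we may therefore assume that $\epsilon=1$ and $S\subseteq\Psi_7$. The same estimate then suffices for $d\leq15$. For $d>15$, recall that $B\cdot(X\cap\dot wX)$ is dense in $X$. Thus $X\subseteq\cV(U_{\Psi_7})$, and $\dim X\leq7r\leq\frac7{15}rd$.

In type $G_2$ we have $\Psi=\set{2\alpha_1+\alpha_2,\,3\alpha_1+\alpha_2,\,3\alpha_1+2\alpha_2}$. So $\dim X\leq3r$, which suffices for $d\geq5$. Suppose $d\leq4$. If $S$ contained the short root of $\Psi$, or both long roots, then $w$ would fix $2\alpha_1+\alpha_2$, giving $n\geq5$. So $S$ is a single long root, and $n\geq3$ by \eqref{eq:height}. Then $d\in\set{3,4}$, and $\dim X\leq d-3+r\leq\frac35rd$.
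\end{proof}

\subsection{The remaining cases} \label{subsection:remaining}

The derivation of \eqref{eq:refined} did not use the lower bounds on $r$. So we can decide for every $r$ whether the constant in \eqref{eq:main} is optimal for a Chevalley group.

\begin{corollary}
Let $G$ be simple, simply-connected, and split over $\Fq$, with $p>3$. Then $\kappa(G,\sigma)=r/(r+1)$ if and only if $G$ is not of type $G_2$, $F_4$, or $E_8$.
\end{corollary}

\begin{proof}
By Theorems \ref{theorem:sharp} and \ref{theorem:exceptional}, only types $F_4$ and $E_8$ need to be considered. There $a<n$ by Lemmas \ref{lemma:F4} and \ref{lemma:E8}, so \eqref{eq:refined} gives $\dim X<rd$. Thus \eqref{eq:main} is strict whenever $c_{G_r}(M)>0$. Since complexities take only finitely many values, $\kappa(G,\sigma)<r/(r+1)$.
\end{proof}

The exact value of $\kappa(G,\sigma)$ is left open in the following cases: type $G_2$ with $p\leq3$; type $F_4$ with $p=2$ or $r=1$; type $E_8$ with $r\leq2$; the twisted types ${}^2\!A_{2n}$, ${}^3\!D_4$, and ${}^2\!E_6$; and the Suzuki and Ree groups. Theorem \ref{theorem:inequality} holds in all of them.

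\end{document}
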